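\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbf G}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of the type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The exponential type of a finite positive measure $\mu$ on the line tells how long an interval of frequencies is needed for the exponentials to span $L^2(\mu)$. Poltoratski expressed the type, and its $L^p$ versions, through the $d$-uniform sequences contained in the support of $\mu$.

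We give a short self-contained proof of his theorem. One direction is a greedy choice of points followed by Jensen's formula. The other is Lagrange interpolation at the scales given by a stopping-time partition. The Beurling--Malliavin theorems are not used, and the gap theorem is obtained as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The type problem}
For a finite complex measure $\nu$ on $\R$ write $\hat\nu(s)=\int e^{ist}d\nu(t)$. Given a finite positive measure $\mu$ and $1\le p\le\infty$, put
$$\GG^p_\mu=\sup\{\,a>0\ |\ \widehat{\varphi\mu}=0\text{ on }[0,a]\text{ for some non-zero }\varphi\in L^p(\mu)\,\}.$$
Here and below $\sup\emptyset=0$. By duality, the exponentials $e^{ist}$, $0\le s\le a$, are complete in $L^2(\mu)$ if $a>\GG^2_\mu$ and incomplete if $a<\GG^2_\mu$. The number $\GG^2_\mu$ is the exponential type of $\mu$.

The problem of computing the type goes back to Wiener, Kolmogorov and Krein; its history is told in \cite{BS,Type}. Poltoratski \cite{Type} solved it for all $1<p\le\infty$ at once. His result, the type theorem, is stated below as theorem \ref{main}.

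\subsection{Known proofs}
The proof in \cite{Type} builds on the gap theorem of \cite{GAP}, which treats $p=1$ and relies in turn on the Beurling--Malliavin multiplier theorem \cite{BM1}. It also uses Clark measures, Toeplitz versions of the Beurling--Malliavin theorems, de Branges' extreme point method \cite{dBr} and a theorem of Bakan \cite{Bakan}. Expositions of the subject can be found in \cite{CBMS,Lectures}.

For separated sequences the gap theorem is due to Mitkovski and Poltoratski \cite{Polya}. Baranov, Belov and Ulanovskii \cite{BBU} found a short way to deduce that case from the Beurling--Malliavin formula for the radius of completeness \cite{BM2}. They remarked that it is unclear whether the general case, where an energy condition appears, can be deduced in a similar way. We know of no proof of the full type theorem other than the original one.

\subsection{Approach and its sources}
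Our proof uses only textbook facts, listed in section \ref{facts}. It is organized around the Poisson integral of $\log^+|f|$, for an entire function $f$ of exponential type, divided by the height $r$. Where this ratio is small, $f$ grows on the scale $r$ almost as a bounded function does (lemma \ref{growth}). The scales at which the ratio becomes small form a short partition (lemma \ref{partition}). Both halves of the theorem thus become finite-dimensional problems on one interval.

To find a $d$-uniform sequence, we take a space of dimension about $d|I|$ of functions concentrated on an interval $I$, and choose that many points one at a time. The density is then correct by construction. A single use of Jensen's formula bounds both the energy and the weight. Conversely, given a $d$-uniform sequence, Lagrange interpolation bounds the logarithmic integral of $f$ by half of itself plus a constant.

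Several ideas are borrowed. The closest predecessor of the converse step is Koosis' theorem on logarithmic sums over the integers \cite{Koosis66}, extended to functions of type less than $\pi$ by Koosis and Pedersen \cite{KP,KoosisLocal}. They bound a function by a small logarithmic sum, using least superharmonic majorants, and derive the multiplier theorem from this. Lemmas \ref{area} and \ref{partition} are relatives of the shortness estimates in \cite{BM2}, of Nazarov's lemma \cite{MNH} and of the comparison of half-plane capacity with area \cite{LLN,RW}. The nearest-point argument in lemma \ref{area} is the usual proof of Ugaheri's maximum principle in potential theory. Choosing points one at a time is Leja's idea \cite{Leja}. The Cauchy integral identity in section \ref{proofnec} is standard in weighted approximation, see \cite{KoosisLog}. Building a weight as the sum of a series is Bakan's device \cite{Bakan}; it appears in \cite{Type}, as does the use of H\"older's inequality in section \ref{proofmain}.

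\subsection{Contents}
\begin{itemize}
\item Section \ref{prelim} fixes the definitions and the classical facts we need.
\item Section \ref{results} states the theorem, its two halves and two corollaries.
\item Section \ref{lemmas} proves five lemmas.
\item Section \ref{proofs} completes the proofs.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Short partitions and $d$-uniform sequences}
The definitions are those of \cite{Type}. A \emph{partition} is a family of intervals $I_n=(a_n,a_{n+1}]$, $n\in\Z$, where $a_n$ increases from $-\infty$ to $\infty$ and $a_0=0$. It is \emph{short} if $|I_n|\to\infty$ as $|n|\to\infty$ and
$$\sum_n\frac{|I_n|^2}{1+\dist^2(0,I_n)}<\infty .$$
In that case $|I_n|=o(\dist(0,I_n))$, so $1+t^2$ is comparable to $1+\dist^2(0,I_n)$ for $t\in I_n$, uniformly in $n$.

Let $\Lambda$ be a sequence of distinct real points without finite accumulation points. Put $\Delta_n=\#(\Lambda\cap I_n)$ and $E_n=\sum\log|\lambda-\lambda'|$, the sum being over ordered pairs of distinct points of $\Lambda\cap I_n$. For $d>0$, the sequence is \emph{$d$-uniform} if on some short partition it satisfies the density condition
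\begin{equation}\label{density}
\Delta_n=d|I_n|+o(|I_n|),\qquad |n|\to\infty,
\end{equation}
and the energy condition
\begin{equation}\label{energy}
\sum_n\frac{\Delta_n^2\log|I_n|-E_n}{1+\dist^2(0,I_n)}<\infty .
\end{equation}
For a function $W\ge1$ we shall also consider the condition
\begin{equation}\label{logsum}
\sum_{\lambda\in\Lambda}\frac{\log W(\lambda)}{1+\lambda^2}<\infty .
\end{equation}

It is convenient to merge \eqref{energy} and \eqref{logsum}. Put
$$e_n=\sum_{\substack{\lambda,\lambda'\in\Lambda\cap I_n\\ \lambda\ne\lambda'}}\log\frac{|I_n|}{|\lambda-\lambda'|},\qquad
\beta_n=|I_n|^2+e_n+\sum_{\lambda\in\Lambda\cap I_n}\log W(\lambda).$$
All the terms are non-negative, and the numerator in \eqref{energy} equals $e_n+\Delta_n\log|I_n|$. So if the partition is short and \eqref{density} holds, then \eqref{energy} and \eqref{logsum} together are equivalent to
\begin{equation}\label{beta}
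\sum_n\frac{\beta_n}{1+\dist^2(0,I_n)}<\infty .
\end{equation}
Deleting points does not increase $e_n$. Hence a $d$-uniform sequence stays $d$-uniform when finitely many points are deleted, and it has a $d'$-uniform subsequence for each $0<d'<d$.

\subsection{Functions of exponential type}\label{facts}
For a measurable function $m\ge0$ on $\R$, $x\in\R$ and $r>0$, put
$$Q_m(x,r)=\int\frac{m(t)\,dt}{(t-x)^2+r^2}.$$
The Poisson integral of $m$ at $x+ir$ is $rQ_m(x,r)/\pi$. We call $m$ \emph{Poisson-summable} if $Q_m(0,1)<\infty$. Then $Q_m(x,r)$ is continuous in $r$ and decreases to $0$ as $r\to\infty$. If $m\ge1$, then $Q_m(x,r)\ge\pi/r$.

Let $B_\tau$ be the space of entire functions of exponential type at most $\tau$ that are bounded on $\R$. For $f\in B_\tau$ and $y\ne0$,
\begin{gather}
|f(x+iy)|\le e^{\tau|y|}\sup_\R|f|,\label{PL}\\
\log|f(x+iy)|\le\tau|y|+\frac{|y|}\pi\,Q_{\log^+|f|}(x,|y|).\label{poisson}
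\end{gather}
By the Paley--Wiener theorem, a function in $B_\tau\cap L^2(\R)$ has the form $\int_{-\tau}^\tau G(s)e^{ist}ds$ with $G\in L^2$. Finally, if $F\not\equiv0$ is analytic in the closed upper half-plane and $|F|\le1$ there, then $-\log|F|$ is Poisson-summable on $\R$. For these four facts see \cite[Chapter III]{KoosisLog}.

\section{Main results}\label{results}

\subsection{The type theorem}
A \emph{$\mu$-weight} is a lower semicontinuous function $W\ge1$ on $\R$ that belongs to $L^1(\mu)$ and tends to $\infty$ at $\pm\infty$.

\begin{thm}[Poltoratski \cite{Type}]\label{main}
For a finite positive measure $\mu$ on $\R$, $1<p\le\infty$ and $a>0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\GG^p_\mu\ge2\pi a$.
\item[(ii)] For every $\mu$-weight $W$ and every $d\in(0,a)$, the support of $\mu$ contains a $d$-uniform sequence satisfying \eqref{logsum}.
\end{enumerate}
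\end{thm}

\begin{rem}
The factor $2\pi$ is missing from the statement in the preprint of \cite{Type}. It is present in the proof given there and in the later formulation \cite{Frostman}, and it is needed: $\Z$ is $1$-uniform and carries measures of type $2\pi$.

It does not matter whether weights may take the value $\infty$. We prove (i)$\Rightarrow$(ii) for weights that may, and use only finite-valued weights for (ii)$\Rightarrow$(i).
\end{rem}

\subsection{The two halves}
Theorem \ref{main} follows quickly from the next two statements. In substance they make up Poltoratski's formula for weighted uniform approximation \cite{CBMS}; what is new here is their proofs.

\begin{thm}\label{nec}
Let $\nu\ne0$ be a finite complex measure with $\hat\nu=0$ on $[-\tau,\tau]$, and let $W:\R\to[1,\infty]$ be a Borel function in $L^1(|\nu|)$. If $0<\pi d<\tau$, then $\supp\nu$ contains a $d$-uniform sequence satisfying \eqref{logsum}.
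\end{thm}

\begin{thm}\label{suf}
Let $\Lambda$ be $d$-uniform, let $W:\Lambda\to[1,\infty)$ satisfy \eqref{logsum}, and let $0<\tau<\pi d$. Then
$$\sup\Big\{\int\frac{\log^+|f(t)|}{1+t^2}\,dt\ \Big|\ f\in B_\tau,\ |f|\le W\text{ on }\Lambda\Big\}<\infty .$$
\end{thm}

\subsection{Discrete measures and the gap theorem}
Two results that are ingredients of the original proof now come out as consequences. They are not used later.

\begin{cor}[\cite{Type}]\label{disc}
Let $\mu=\sum w(\lambda)\delta_\lambda$ be a finite positive measure on a $d$-uniform sequence $\Lambda$. If $\sum\log w(\lambda)/(1+\lambda^2)>-\infty$, then $\GG^\infty_\mu\ge2\pi d$.
\end{cor}

\begin{proof}
The sequence has $O(T)$ points in $[-T,T]$, and every $\mu$-weight is $O(1/w)$ on it. So \eqref{logsum} holds on $\Lambda$ and on its subsequences, and theorem \ref{main} applies.
\end{proof}

\begin{cor}[\cite{GAP}]
Let $X\subset\R$ be closed. The supremum of those $a$ for which $X$ supports a finite measure $\nu\neq0$ with $\hat\nu=0$ on $[0,a]$ equals
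$$2\pi\sup\{\,d\ |\ X\text{ contains a $d$-uniform sequence}\,\}.$$
\end{cor}

\begin{proof}
Apply theorem \ref{nec} to $e^{iat/2}\nu$ with $W=1$, and corollary \ref{disc} with $w(\lambda)=1/(1+\lambda^2)$.
\end{proof}

\section{Proofs: auxiliary statements}\label{lemmas}

\subsection{Growth on a given scale}

\begin{lem}\label{growth}
Let $f\in B_\tau$ and suppose that $Q_{\log^+|f|}(x_0,r)\le\e$, where $0<\e\le1$. Then
$$\log|f(z)|\le\tau|\operatorname{Im}z|+(\tau+60)\sqrt\e\,r\qquad\text{for }|z-x_0|\le3r .$$
\end{lem}

\begin{proof}
Assume $x_0=0$, and let $u(x+iy)$ be the last term in \eqref{poisson}. The Poisson kernel of the point $ir$ is at least $1/(17\pi r)$ on $[-4r,4r]$. By the semigroup property, for $0<|y|\le4r$,
$$\int_{-4r}^{4r}u(x+iy)\,dx\le17\pi r\,u(ir+i|y|)=17r(r+|y|)\,Q_{\log^+|f|}(0,r+|y|)\le85\e r^2 .$$
Now average \eqref{poisson} over the disk of radius $\rho=\sqrt\e\,r$ centered at $z$. Since $\log|f|$ is subharmonic,
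$$\log|f(z)|\le\tau(|\operatorname{Im}z|+\rho)+\frac{2\rho\cdot85\e r^2}{\pi\rho^2}\le\tau|\operatorname{Im}z|+(\tau+60)\rho.\qedhere$$
\end{proof}

\subsection{A stopping-time partition}

\begin{lem}\label{area}
Consider finitely many disjoint intervals $I_j$ of lengths $r_j>0$, and let $x_j$ be an endpoint of $I_j$. If $m\ge0$ and $Q_m(x_j,r_j)\ge1$ for all $j$, then $\sum r_j^2\le64\pi\int m$.
\end{lem}

\begin{proof}
Put $z_j=x_j+ir_j$, $S=\sum r_j^2$ and $\Phi_j=\sum_k r_k^2|z_j-\bar z_k|^{-2}$. For $t\in I_k$ we have $|z_j-t|^2\le2|z_j-\bar z_k|^2$. So by symmetry
$$\sum_jr_j^2\Phi_j\le2\sum_jr_j^2\sum_{k:\,r_k\le r_j}\frac{r_jr_k}{|z_j-\bar z_k|^2}\le4\sum_jr_j^2\int_\R\frac{r_j\,dt}{|z_j-t|^2}=4\pi S .$$
Hence the set $G=\{j\ |\ \Phi_j\le8\pi\}$ satisfies $\sum_{k\in G}r_k^2\ge S/2$.

Given $t\in\R$, choose $j\in G$ with $z_j$ nearest to $t$. For all $k\in G$ we have $|z_j-\bar z_k|\le|z_j-t|+|t-\bar z_k|\le2|z_k-t|$, and therefore
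$$\sum_{k\in G}\frac{r_k^2}{|z_k-t|^2}\le4\Phi_j\le32\pi .$$
Integrating against $m(t)\,dt$ gives $S/2\le\sum_{k\in G}r_k^2Q_m(x_k,r_k)\le32\pi\int m$.
\end{proof}

\begin{lem}\label{partition}
There is an absolute constant $A$ with the following property. If $m\ge1$, $R\ge1$ and $Q_m(0,R)\le1/8$, then there is a partition $\{I_n\}$ such that
$$Q_m(x,|I_n|)\le3\ \text{ for }x\in I_n,\qquad\sum_n\frac{|I_n|^2}{R^2+\dist^2(0,I_n)}\le A\,Q_m(0,R).$$
\end{lem}

\begin{proof}
For each $x$ the equation $Q_m(x,r)=1$ has a solution $r(x)\ge\pi$. Starting from $a_0=0$, put $a_{n+1}=a_n+r(a_n)$ for $n\ge0$ and $a_{n-1}=a_n-r(a_n)$ for $n\le0$. Let $r_n=|I_n|$ and let $x_n$ be the endpoint of $I_n$ nearest to $0$, so that $Q_m(x_n,r_n)=1$. For $x\in I_n$ we have $(t-x_n)^2+r_n^2\le3((t-x)^2+r_n^2)$, which gives the first assertion.

Write $\br t=\sqrt{R^2+t^2}$. If $\br t\ge2\br{x_n}$ or $\br t\le\br{x_n}/2$, then $|t-x_n|\ge|\br t-\br{x_n}|\ge\br t/2$. Such $t$ contribute at most $4Q_m(0,R)\le1/2$ to $Q_m(x_n,r_n)$. Hence lemma \ref{area} applies to the intervals with $2^k\le\br{x_n}<2^{k+1}$ and the restriction of $2m$ to $X_k=\{t\ |\ 2^{k-1}<\br t<2^{k+2}\}$. Each $t$ lies in at most three of the sets $X_k$, so
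$$\sum_n\frac{r_n^2}{\br{x_n}^2}\le128\pi\sum_k4^{-k}\int_{X_k}m\le128\pi\cdot16\cdot3\int\frac{m(t)\,dt}{\br t^2}.\qedhere$$
\end{proof}

\subsection{Choice of interpolation nodes}
For the rest of this section fix a $1$-uniform sequence $\Lambda$, its short partition $\{I_n\}$, and a function $W:\Lambda\to[1,\infty)$ satisfying \eqref{logsum}. Define
\begin{equation}\label{omega}
\omega=1+\beta_n/|I_n|\quad\text{on }I_n .
\end{equation}
By \eqref{beta}, $\omega$ is Poisson-summable. The next lemma says that where $Q_\omega$ is small, most of $\Lambda$ is as good for interpolation as the integers.

\begin{lem}\label{nodes}
Let $(x,r)$ run through a sequence along which $Q_\omega(x,r)\to0$. Then $r\to\infty$, and there are points $-r\le\xi_{-N}<\dots<\xi_N\le r$ with $N=r+o(r)$ and $x+\xi_j\in\Lambda$ such that, uniformly in $j$,
$$\xi_j=j+o(r),\qquad\log W(x+\xi_j)=o(r),\qquad\prod_{k\ne j}|\xi_k-\xi_j|\ge(N!)^2e^{-o(r)} .$$
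\end{lem}

\begin{proof}
We have $r\to\infty$ because $\omega\ge1$. Consider only those $I_n$ that meet $J=[x-r,x+r]$. For them $Q_\omega(x,r)\ge|I_n|^2/((|I_n|+r)^2+r^2)$, so $\max|I_n|=o(r)$. Consequently
$$\sum\beta_n\le\int_{x-2r}^{x+2r}\omega\le5r^2Q_\omega(x,r)=o(r^2).$$
Recall that $|I_n|\to\infty$ and $\Delta_n/|I_n|\to1$ as $|n|\to\infty$. It follows that only $o(r)$ intervals $I_n$ meet $J$, and that each interval $J'\subset J$ contains $|J'|+o(r)$ points of $\Lambda$, uniformly in $J'$. Fix a constant $D\ge1$ such that $\Delta_n\le D|I_n|$ for all $n\in\Z$.

Let $\lambda_1<\lambda_2<\dots$ be the points of $\Lambda\cap J$. Call $j$ \emph{inner} if $\lambda_j$ and $\lambda_{j+1}$ lie in the same $I_n$. All but $o(r)$ indices are inner. We claim that
\begin{equation}\label{pairs}
\sum_{\substack{j,k\text{ inner}\\ j\ne k}}s_{jk}\le12\sum e_n,\qquad\text{where}\quad s_{jk}=\log^+\frac{|k-j|}{3D|\lambda_k-\lambda_j|}.
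\end{equation}
Let $j<k$ be inner, let $s_{jk}>0$, and put $l=\lceil(k-j)/6\rceil$. Then one of the pairs $(\lambda_j,\lambda_{j+l})$, $(\lambda_{k-l},\lambda_k)$ lies in a single $I_n$ with $\Delta_n\ge(k-j)/3$. For $k-j\le6$ this is true because $j$ is inner. For $k-j>6$, note that the partition intervals contained in $(\lambda_j,\lambda_k)$ hold at most $D(\lambda_k-\lambda_j)<(k-j)/3$ points. So the interval containing $\lambda_j$, or the one containing $\lambda_k$, holds more than $(k-j)/3\ge l$ of the points $\lambda_j,\dots,\lambda_k$, as required.

Since $|I_n|\ge(k-j)/(3D)$, the number $s_{jk}$ is at most the term of $e_n$ that corresponds to the pair just found. Each such pair arises from at most $12$ pairs $j<k$. This proves \eqref{pairs}.

For inner $j$ put $q_j=\log W(\lambda_j)+\sum s_{jk}$, the sum being over inner $k\ne j$. Then $\sum q_j\le12\sum\beta_n\le\theta^2r^2$ for some positive $\theta\to0$. Discard the points with non-inner indices and the points, at most $\theta r$ in number, with $q_j>\theta r$. If necessary, discard one more to leave an odd number. Denote the remaining points by $x+\xi_{-N}<\dots<x+\xi_N$. Only $o(r)$ points were lost, so $N=r+o(r)$ and $\xi_j=j+o(r)$. Renumbering does not increase differences of indices, so for every $j$
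$$\log W(x+\xi_j)+\sum_{k\ne j}\log^+\frac{|k-j|}{3D|\xi_k-\xi_j|}\le\theta r .$$

Enlarging $\theta$, still with $\theta\to0$, we may assume that $|\xi_j-j|\le\theta^2r$. Then $|\xi_k-\xi_j|\ge(1-2\theta)|k-j|$ whenever $|k-j|>\theta r$. Using the last display for the other $k$, we get
$$\sum_{k\ne j}\log\frac{|k-j|}{|\xi_k-\xi_j|}\le\theta r+2\theta r\log(3D)+2N\log\frac1{1-2\theta}=o(r).$$
Finally, $\prod_{k\ne j}|k-j|=(N+j)!\,(N-j)!\ge(N!)^2$.
\end{proof}

\subsection{A local estimate}
Lemma \ref{growth} bounds $\log|f(x)|$ by a multiple of $\sqrt\e\,r$. If $|f|\le W$ on $\Lambda$, the factor in front of $r$ can be made as small as we wish while $\e$ stays fixed.

\begin{lem}\label{local}
Let $0<\tau<\pi$. There is $\e\in(0,1]$ such that for every $\delta>0$ one can find $\eta\in(0,1]$ with the following property. If $f\in B_\tau$, $|f|\le W$ on $\Lambda$, and
$$Q_{\log^+|f|}(x,r)\le\e,\qquad Q_\omega(x,r)\le\eta,$$
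then $\log|f(x)|\le\delta r$.
\end{lem}

\begin{proof}
Let $U(w)=\int_{-1}^1\log|w-t|\,dt$, so that $U(0)=-2$. Fix $h\in(0,1)$ with $\tau h<2$ and $2\arctan(1/h)>\tau$. Let $\Gamma$ be the boundary of the rectangle with vertices $\pm2\pm ih$. On its vertical sides $U\ge0$. On its horizontal sides $U(s\pm ih)$ increases with $|s|$, and
$$U(\pm ih)-U(0)=\log(1+h^2)+2h\arctan(1/h)>\tau h .$$
Hence $\gamma=\min_\Gamma U-U(0)-\tau h$ is positive. Choose $\e\in(0,1]$ with $(\tau+60)\sqrt\e\le\gamma/2$.

Let $(f,x,r)$ run through a sequence with $f\in B_\tau$, $|f|\le W$ on $\Lambda$, $Q_{\log^+|f|}(x,r)\le\e$ and $Q_\omega(x,r)\to0$. It suffices to show that $|f(x)|\le e^{o(r)}$. Take the nodes $\xi_j$ from lemma \ref{nodes} and put $P(\zeta)=\prod(\zeta-\xi_j)$. By the residue theorem (Hermite's form of the Lagrange formula),
\begin{equation}\label{hermite}
f(x)=\sum_jf(x+\xi_j)\prod_{k\ne j}\frac{\xi_k}{\xi_k-\xi_j}+\frac1{2\pi i}\int_\Gamma\frac{P(0)}{P(rw)}\,f(x+rw)\,\frac{dw}w .
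\end{equation}
We have $|\xi_k|\le|k|+M$ for a positive integer $M=o(r)$. So $|P(0)|$ and each of the products $\prod_{k\ne j}|\xi_k|$ are at most
$$\prod_{|k|\le N}(|k|+M)=M\binom{N+M}{M}^2(N!)^2=(N!)^2e^{o(r)} .$$
By lemma \ref{nodes}, the sum in \eqref{hermite} is at most $e^{o(r)}$ in absolute value.

The contour $\Gamma$ stays away from $[-1,1]$, and $\xi_k/r=k/r+o(1)$. Riemann sums and Stirling's formula give, uniformly for $w\in\Gamma$,
\begin{align*}
\log|P(rw)|&=2N\log r+rU(w)+o(r),\\
\log(N!)^2&=2N\log r+rU(0)+o(r).
\end{align*}
Thus $|P(0)/P(rw)|\le e^{-(\tau h+\gamma)r+o(r)}$. By lemma \ref{growth}, $|f(x+rw)|\le e^{(\tau h+\gamma/2)r}$ on $\Gamma$. The integral in \eqref{hermite} therefore tends to $0$.
\end{proof}

\section{Proofs of main results}\label{proofs}

\subsection{Proof of theorem \ref{nec}}\label{proofnec}
Normalize $\nu$ so that $\int W\,d|\nu|=1$; then $|\nu|(\R)\le1$.

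\medskip\noindent I) \emph{A partition on which $\nu$ controls $B_\tau$.} The Cauchy integral $H(z)=\int d\nu(t)/(t-z)$ does not vanish identically in both half-planes. Passing to $\bar\nu$ if necessary, assume that $H\not\equiv0$ in the upper one. Since $|H(z)|\le1$ for $\operatorname{Im}z\ge1$, the function $v(t)=1-\log|H(t+i)|\ge1$ is Poisson-summable.

Let $f\in B_\tau$ and $z\notin\R$. The function $(f(t)-f(z))/(t-z)$ belongs to $B_\tau\cap L^2(\R)$. By the Paley--Wiener theorem its integral against $\nu$ is zero, that is,
$$f(z)H(z)=\int\frac{f(t)\,d\nu(t)}{t-z}.$$
In particular,
\begin{equation}\label{major}
\log^+|f(t+i)|\le v(t)\quad\text{on }\R,\qquad\text{whenever }\int|f|\,d|\nu|\le1 .
\end{equation}

Choose $g\ge1$ tending to $\infty$ at $\pm\infty$ so slowly that $gv$ is Poisson-summable. Let $\{I_n\}$ be the partition given by lemma \ref{partition} for $m=gv$ and a large $R$. Put $r_n=|I_n|$ and $\e_n=Q_v(a_{n+1},r_n)$. For fixed $T$,
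$$\e_n\le\frac3{\inf_{|t|>T}g(t)}+\int_{-T}^T\frac{v(t)\,dt}{(t-a_{n+1})^2},$$
so $\e_n\to0$ as $|n|\to\infty$. Since $\e_n\ge\pi/r_n$, also $r_n\to\infty$, and the partition is short.

Put $K_n=\lceil\e_n^{1/4}r_n\rceil$. Then $K_n=o(r_n)$, $K_n\ge r_n^{3/4}$ and $\sqrt{\e_n}\,r_n=o(K_n)$. By \eqref{major} and lemma \ref{growth}, applied to $f(z+i)$, we have $\log|f|\le\tau+(\tau+60)\sqrt{\e_n}\,r_n$ on $I_n$ whenever $\int|f|\,d|\nu|\le1$ and $|n|$ is large. By homogeneity, for all large $|n|$,
\begin{equation}\label{sampling}
\sup_{I_n}|f|\le e^{K_n/2}\int|f|\,d|\nu|\qquad\text{for every }f\in B_\tau .
\end{equation}

\medskip\noindent II) \emph{Choice of points in one interval.} Fix $n$ with $|n|$ large and write $I,r,K$ for $I_n,r_n,K_n$. With $\kappa=\tau-\pi d$, put
$$\psi(z)=\frac{\sin\pi dz}{\pi dz}\left(\frac{\sin(\kappa z/K)}{\kappa z/K}\right)^K\in B_\tau .$$
On the real line $|\psi|\le1$, and $|\psi(t)|\le e^{-K}$ for $|t|\ge3K/\kappa$. Also $\psi(0)=1$, and $\psi$ vanishes at the other points of $d^{-1}\Z$.

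Let $S$ consist of the points of $d^{-1}\Z$ at distance at least $3K/\kappa$ from $\R\setminus I$. Their number is $N=dr+o(r)$. The functions $f(z)=\sum_{s\in S}c_s\psi(z-s)$ satisfy $f(s)=c_s$ and form a space of dimension $N$. Call such an $f$ \emph{normalized} if $\max|c_s|=1$. In that case $|f|\le N$ on $\R$ and $|f|\le Ne^{-K}$ on $\R\setminus I$. By \eqref{sampling}, and because $\log N=o(K)$,
$$\int_I|f|\,d|\nu|\ge e^{-K/2}-Ne^{-K}>e^{-K}=e^{-K}\int W\,d|\nu| .$$
So for each normalized $f$ there is $\lambda\in I\cap\supp\nu$ with $|f(\lambda)|>e^{-K}W(\lambda)$.

Now choose $\lambda_1,\dots,\lambda_N$ one at a time. At step $j\le N$ take a normalized $f$ vanishing at $\lambda_1,\dots,\lambda_{j-1}$, which exists because $j-1<N$. Let $\lambda_j$ be a point $\lambda$ as above. It differs from the earlier points, since $f(\lambda_j)\ne0$. Jensen's formula in the disk $|z-\lambda_j|\le r$ and \eqref{PL} give
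$$\log W(\lambda_j)-K+\sum_{i<j}\log\frac r{|\lambda_j-\lambda_i|}\le\log N+\tau r .$$
Summing over $j$, we obtain
$$\sum_j\log W(\lambda_j)+\sum_{i<j}\log\frac r{|\lambda_j-\lambda_i|}\le N(K+\log N+\tau r)=O(r^2).$$

Let $\Lambda$ consist of the points chosen in all $I_n$ with large $|n|$. Then $\Delta_n=d|I_n|+o(|I_n|)$ and $\beta_n=O(|I_n|^2)$. The partition is short, so \eqref{beta} holds. \qed

\subsection{Proof of theorem \ref{suf}}
Replacing $\Lambda$ by $d\Lambda$ and $f(z)$ by $f(z/d)$, we may assume that $d=1$ and $\tau<\pi$. Let $\omega$ be as in \eqref{omega}. Take $\e$ from lemma \ref{local}, and the $\eta$ that corresponds to $\delta=\e/(10A)$. Fix $R\ge1$ with $Q_\omega(0,R)\le\eta/48$. Call $f\in B_\tau$ \emph{admissible} if $|f|\le W$ on $\Lambda$.

Suppose that $f$ is admissible and that $\Omega=\log^+|f|$ satisfies $Q_\Omega(0,R)=\e/48$. The function $m=3\Omega/\e+3\omega/\eta\ge1$ has $Q_m(0,R)\le1/8$. Let $\{J_n\}$ be the partition given for it by lemma \ref{partition}. For $x\in J_n$ we have $Q_\Omega(x,|J_n|)\le\e$ and $Q_\omega(x,|J_n|)\le\eta$, so $\Omega(x)\le\delta|J_n|$ by lemma \ref{local}. Therefore
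$$\frac\e{48}=\int\frac{\Omega(x)\,dx}{R^2+x^2}\le\delta\sum_n\frac{|J_n|^2}{R^2+\dist^2(0,J_n)}\le\frac{\delta A}8=\frac\e{80},$$
which is absurd.

If $f$ is admissible, so is $sf$ for $0\le s\le1$. The quantity $Q_{\log^+|sf|}(0,R)$ is continuous in $s$, vanishes at $s=0$ and, as we have just seen, never equals $\e/48$. Hence it is less than $\e/48$ at $s=1$. The supremum in the theorem is thus at most $R^2\e/48$. \qed

\subsection{Proof of theorem \ref{main}}\label{proofmain}
(i)$\Rightarrow$(ii). Let $W$ be a $\mu$-weight and let $0<\pi d<\tau<\pi a$. There is a non-zero $\varphi\in L^p(\mu)$ with $\widehat{\varphi\mu}=0$ on $[0,2\tau]$. Then $\nu=e^{i\tau t}\varphi\mu$ has $\hat\nu=0$ on $[-\tau,\tau]$. The exponent $q$ conjugate to $p$ is finite, and $W^{1/q}\in L^1(|\nu|)$ by H\"older's inequality. Theorem \ref{nec}, applied to $W^{1/q}$, gives the required sequence, since \eqref{logsum} is the same condition for $W^{1/q}$ and for $W$.

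\medskip\noindent
(ii)$\Rightarrow$(i). Let $0<\sigma<\tau<\pi d<\pi a$. We claim that
\begin{equation}\label{eval}
|f(i)|\le C\int|f|\,d\mu\qquad\text{for some $C$ and all }f\in B_\tau .
\end{equation}
Otherwise there are $f_k\in B_\tau$ with $\int|f_k|\,d\mu\le2^{-k}$ and $|f_k(i)|\to\infty$. Take a continuous function $W_0\ge1$ in $L^1(\mu)$ that tends to $\infty$ at $\pm\infty$. Then
$$W(t)=\min\Big(W_0(t)+\sum_k|f_k(t)|,\ e^{1+t^2}\Big)$$
is a finite-valued $\mu$-weight. By (ii), it satisfies \eqref{logsum} on a $d$-uniform sequence $\Lambda$. Each point with $W(\lambda)=e^{1+\lambda^2}$ adds $1$ to the sum in \eqref{logsum}, so there are finitely many of them, and we delete them. Now $|f_k|\le W$ on $\Lambda$ for all $k$. By theorem \ref{suf} and \eqref{poisson} the numbers $f_k(i)$ are bounded, a contradiction.

By \eqref{eval} and the Hahn--Banach theorem, there is $\varphi_0\in L^\infty(\mu)$ with $f(i)=\int f\varphi_0\,d\mu$ for all $f\in B_\tau$. Taking $f=1$ shows that $\varphi_0\ne0$. For $0\le s\le2\sigma$, the function $e^{i(s-\sigma)z}\sin((\tau-\sigma)(z-i))$ lies in $B_\tau$ and vanishes at $i$. Hence
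$$\varphi(t)=e^{-i\sigma t}\sin((\tau-\sigma)(t-i))\,\varphi_0(t)$$
satisfies $\widehat{\varphi\mu}=0$ on $[0,2\sigma]$. The sine factor is bounded and has no real zeros, so $\varphi$ is a non-zero element of $L^\infty(\mu)\subset L^p(\mu)$. Letting $\sigma\to\pi a$ gives $\GG^p_\mu\ge2\pi a$. \qed

\end{document}
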